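\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tE}{\tilde E}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}\ }

\begin{document}

\begin{center}
{\Large \bf Multiphoton diffusion\\
in a random\&quasiperiodic potential of high dimension\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
We study analytically the kicked rotator with random phases and $d-1$
incommensurate frequencies. Numerical data had suggested that its diffusion
rate $D\sim(k-k_{cr})^s$ has $s\to2$ and $k_{cr}\approx1/d$ at large $d$.
For $d\to\infty$ we prove that the averaged spreading on the time scale $1/D$
is a random walk, and we find $D$ exactly. There is no quadratic law: as $k$
decreases from $d^{-1/2}$ towards $1/d$, the rate passes through the powers
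$k^6,k^{10},k^{14},\dots$ At fixed large $d$ we also prove that, for most
frequencies, $D=0$ whenever $2k(d-1)\le1-\epsilon$.

\medskip
\noindent PACS numbers 71.55.Jv, 05.45.Mt
\bigskip

The Anderson transition in high dimensions is still poorly understood. Near
the critical value $k_{cr}$ of the hopping parameter $k$, scaling theory gives
a localization length $l\sim|k-k_{cr}|^{-\nu}$ on one side and a diffusion rate
$D\sim|k-k_{cr}|^{s}$ on the other, with $s=(d-2)\nu$ (see the reviews
\cite{rev}). Lattice computations reach $d=6$ \cite{lat}. On trees, which
represent $d=\infty$, the rate vanishes faster than any power \cite{tree}.
The theory connecting these two cases remains phenomenological \cite{SV}.

Larger dimensions are accessible in the kicked rotator with a quasiperiodically
modulated kick \cite{CGS}. Borgonovi and Shepelyansky \cite{BS} simulated it for
$3\le d\le11$. They found $k_{cr}\approx1/d$ and an exponent $s$ that saturates
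near $2$. In support of $s=2$ they argued that many frequencies act as noise,
which should give $D\sim k^2$. Later work on related kicks established
universality at $d=3$ numerically \cite{LGD}, derived a field theory \cite{TAG},
and confirmed the scaling relation at $d=4$ experimentally \cite{Mad}. The
dependence on the number of frequencies was studied numerically in \cite{YI}.
Localization has been proved for quasiperiodic perturbations that decay in
space \cite{BW}, and for the unmodulated tangent model with quadratic phases
\cite{SW}. We know of no proof concerning the large $d$ behaviour of $D$ or
$k_{cr}$.

We consider the model of \cite{BS},
\begin{equation}
H=H_0(\hat n)-2\tan^{-1}\!\big(w+\xi(\varphi_t)\big)\,\delta_1(t),\quad
w=2k\cos\theta,\quad \xi(\varphi)=2k\sum_{l=1}^{m}\cos\varphi_l .
\label{model}
\end{equation}
Here $m=d-1$, $\hat n=-i\partial/\partial\theta$, $\delta_1$ is the periodic
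delta function, and $\varphi_t=\varphi+t\omega$ is the vector of phases at kick
$t$. The levels $E_n$ of $H_0$, the frequencies $\omega_l$ and the initial phases
$\varphi_l$ are independent and uniform on the circle $\mathbb T$. By the
mapping of \cite{FGP}, this is a $d$-dimensional lattice with hopping $k$, whose
potential is random along $n$ and quasiperiodic along the other axes. We work
directly with the time evolution. Up to an overall phase it is
\begin{equation}
\psi(t+1)=e^{-iE}e^{iW(\varphi_t)}\psi(t),\qquad
W=2\tan^{-1}(w+\xi)-2\tan^{-1}\xi ,
\label{map}
\end{equation}
where $E={\rm diag}(E_n)$ and $\psi_n(0)=\delta_{n0}$. Our main result concerns
the diffusive side.

\stat{Theorem 1} {\it Let $d\to\infty$ in one of the following two ways.

(a) $\ln k/\ln d\to-\alpha$, where $\alpha>1/2$ and
$\frac{\rho-2}{\rho-1}<\alpha<\frac{\rho}{\rho+1}$ for an even $\rho\ge2$. Put
\begin{equation}
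D=8\,\rho!\;k^2\,(2k^2d)^{\rho}.
\label{Da}
\end{equation}

(b) $k\sqrt d\to\kappa\in(0,\infty)$. With $Z$ a centred Gaussian of variance
$2\kappa^2$, put
\begin{equation}
D=8k^2\,{\rm Var}\,\frac1{1+Z^2}.
\label{Db}
\end{equation}
Then, for every $\tau>0$ and every $n$, the average over $E,\omega,\varphi$
satisfies
\[
\E\,|\psi_n(\lfloor\tau/D\rfloor)|^2\longrightarrow e^{-\tau}I_n(\tau).
\]}

Here $I_n$ is the modified Bessel function. The limit is the distribution of a
simple random walk in continuous time, with variance $\tau=Dt$. Case (a) covers
all $\alpha\in(1/2,1)$ except the points $2/3,4/5,6/7,\dots$ The resulting power
laws are listed in Table 1. On the other side we obtain a bound at fixed $d$,
valid for all times.

\stat{Theorem 2} {\it For each $\epsilon\in(0,1)$ there is $k_0>0$ with the
following property. Let $d\ge2$, $k\le k_0$ and $2k(d-1)\le1-\epsilon$. Then for
$\omega$ outside a set of probability $k^{1/120}$, and for almost every $E$,
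there is $C<\infty$ such that
\[
\sum_n n^2|\psi_n(t)|^2\le C\,t^{\,k^{1/200}}
\]
for all $t\ge1$ and all initial phases.}

\medskip
Thus the threshold for diffusion is at least $(1-o(1))/(2d)$. No numerical
exponent in Theorem 2 has been optimized.

The physical picture is as follows. To first order in $w$, the hopping between
neighbouring levels is $2k/(1+\xi^2)$. This is even in $\xi$, so transitions
involve an even number $\rho$ of photons. They have amplitudes of order
$k^{\rho+1}$, spread over about $d^\rho$ combination frequencies. These
frequencies act as a continuum only if $k^{\rho+1}d^\rho\gg1$. Lower orders
merely shift the levels, and the first order that passes this test gives
(\ref{Da}) by the golden rule. In this sense the drive does act as noise, as
proposed in \cite{BS}, but the noise is much weaker than $k$.

To prove this we must remove the nonresonant orders by a normal form whose
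smallness condition is not spoiled by the number of frequencies. We combine
several known ideas: fractional powers of small divisors \cite{AM}, elimination
of resonances scale by scale \cite{Lev}, and the device of prescribing the
perturbed levels and solving for the bare ones \cite{CP}. Theorem 2 also uses
rare insulating intervals as bottlenecks \cite{rare}. The closest rigorous use of
that mechanism known to us is the construction of nonresonant intervals in a
spin chain in \cite{DGHP}.

We first fix notation. Constants $C,c>0$ may depend on the fixed parameters,
but not on $k$, $d$ or the size of the system. Measures on tori are normalized.
For a matrix function write
$A(\varphi)_{nn'}=\sum_{r\in\mathbb Z^m}A(n,n',r)e^{ir\cdot\varphi}$. We call
$(n,n',r)$ a mode and put $|r|=\sum|r_l|$. The restriction of $A$ to an interval
$J$ is $A_J$. Given $\sigma>0$, let $\|A\|_*$ be the larger of the maximal row
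sum and the maximal column sum of $\sum_r|A(n,n',r)|e^{\sigma|n-n'|/2}$. This
norm is submultiplicative and dominates the operator norm $\|A\|$.

We also use series $A=\sum_NA^{(N)}$ ordered by powers of $w$, in which
$A^{(N)}$ vanishes for $|n-n'|>N$. The series $|A|^v$ is obtained by raising the
modulus of each coefficient of each order to the power $v$. For $v\le1$ we have,
coefficient by coefficient, $|A+B|^v\le|A|^v+|B|^v$ and $|AB|^v\le|A|^v|B|^v$.
For a series $a$ with nonnegative coefficients put
\[
[a]^{n,N}_\sigma=\sum_{n',r}a^{(N)}(n,n',r)\,e^{\sigma(N+|r|)},\qquad
[a]_\sigma=\sum_N\sup_n\,[a]^{n,N}_\sigma .
\]
Then $[ab]_\sigma\le[a]_\sigma[b]_\sigma$. If $|A|^v,|A^*|^v\le a$ and
$[a]_{\sigma/2}\le1$, then $\|A\|_*\le[a]_{\sigma/2}$.

\stat{Proposition} {\it Fix $\zeta,\sigma\in(0,1)$ and put
\[
\lambda=k^\zeta,\qquad p=\lambda^{1/60},\qquad
\beta=\sigma/\ln(1/k),\qquad v=1-2\beta .
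\]
Let $k$ be small enough and $m\le k^{-3}$. Let $W=\sum_{N\ge1}w^Nf_N(\varphi)$
be any series with real $f_N$ and $[\,|W|^v]_\sigma\le\lambda$. Then there is a
set $\Omega$ of frequencies, of probability at least $1-p$, with the following
property. For each $\omega\in\Omega$ and each finite interval $J$, there are a
set $\mathcal G\subset\mathbb T^J$ of measure at least $e^{-p|J|}$ and an
injective Borel map $\Phi:\mathcal G\to\mathbb T^J$ such that:

(i) if $E=\Phi(\tE)$, there is a unitary $Y(\varphi)$ with
$\|Y-1\|_*\le\lambda^{1/2}$ and
\begin{equation}
Y(\varphi+\omega)\,e^{-iE}e^{iW_J(\varphi)}\,Y(\varphi)^*=e^{-i\tE};
\label{nf}
\end{equation}

(ii) $|\Phi(\mathcal A)|\ge(1-3\lambda^{1/2})^{|J|}|\mathcal A|$ for every Borel
set $\mathcal A\subset\mathcal G$.}

\pf{Proof} We take the $\tE_n$ independent and uniform, and solve for $E$.

{\it Scales.} Put $u=1-\beta$, $\eta_0=1$, $\lambda_j=\lambda\eta_j^\beta$ and
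$\eta_{j+1}=\eta_j\lambda_j^{1/10}$. Then
\[
\lambda_j=\lambda^{(1+\beta/10)^j}\le\lambda e^{-\zeta\sigma j/10}.
\]
Put $\sigma_0=\sigma$ and $\sigma_{j+1}=\sigma_j-\gamma_j$ with
$\gamma_j=\sigma/(4(j+1)^2)$, so that $\sigma_j>\sigma/2$.

A mode has frequency $\Delta=\tE_n-\tE_{n'}+r\cdot\omega$ and divisor
$\delta=|e^{i\Delta}-1|$. The modes $(n,n,0)$ are called secular, and $\Pi$ is
the projection on them. Divide the range of each $\tE_n$ and $\omega_l$ into
dyadic intervals of length in $[\eta_j,2\eta_j)$. Their products are the cells of
level $j$. Set $\chi_j=1$ on a nonsecular mode if $\delta<\eta_j$ somewhere in
the cell of level $j$ containing $(\tE,\omega)$. Set $\chi_j=0$ in all other
cases. Then $\chi_{j+1}\le\chi_j$. Since $\chi_j=1$ implies
$\delta\le3(2+|r|)\eta_j$, we have
\begin{equation}
\chi_j\le3(2+|r|)(\eta_j/\delta)^u .
\label{chi}
\end{equation}

{\it Iteration.} Write $A^+(\varphi)=A(\varphi+\omega)$. The map
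$\Lambda A=e^{i\tE}A^+e^{-i\tE}$ multiplies each mode by $e^{i\Delta}$. Starting
from $Y_0=1$ and $P_0=W_J$, we construct formal series, with $Y_j$ unitary,
$P_j$ Hermitian and $c_j$ real and secular, such that
\begin{equation}
Y_j^+e^{-i(\tE+c_0+\dots+c_{j-1})}e^{iW_J}Y_j^*=e^{-i\tE}e^{iP_j}.
\label{state}
\end{equation}
Let $G_j=\Lambda(Y_jc_jY_j^*)$, with $c_j$ determined order by order from
$\Pi G_j=\Pi P_j$. Put
\[
Q_j=(1-\chi_{j+1})(P_j-G_j),\qquad X_j=-\frac{Q_j}{e^{i\Delta}-1},\qquad
Y_{j+1}=e^{iX_j}Y_j .
\]
The series $Q_j$ has no secular part, $X_j$ is Hermitian, and
$\Lambda X_j=X_j-Q_j$. Hence (\ref{state}) holds at step $j+1$ with
\[
e^{iP_{j+1}}=e^{i(X_j-Q_j)}e^{-iG_j}e^{iP_j}e^{-iX_j},\qquad
P_{j+1}=\chi_{j+1}(P_j-G_j)+R_{j+1}.
\]
The remainder $R_{j+1}$ comes from the series for the logarithm. It is a sum of
words of lengths $q\ge2$ in $X_j,Q_j,G_j,P_j$, with coefficients at most $C^q$.
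No word consists of $X_j$ alone, because the product equals $1$ when the other
three letters vanish. We set $R_0=P_0$.

{\it Majorants.} Starting from $y_0=|W_J|^v$ and $a_{-1}=0$, define
\begin{align*}
&S_j=\sum_{i<j}x_i,\qquad
\mathcal L_jy=(1-S_j)^{-1}y\,(1-S_j)^{-1}-y,\qquad
b_j=2\sum_{q\ge0}\mathcal L_j^qy_j,\\
&a_j=b_j+\chi_ja_{j-1},\qquad x_j=\eta_{j+1}^{-v}a_j,\qquad
y_{j+1}=\eta_{j+1}^{v}\sum_{q\ge2}(C_0x_j)^q ,
\end{align*}
with $C_0$ a large absolute constant. By induction,
\begin{equation}
|R_j|^v\le y_j,\qquad |c_j|^v\le b_j,\qquad
|P_j|^v+|G_j|^v\le a_j,\qquad |X_j|^v\le x_j .
\label{maj}
\end{equation}
Indeed, $|Y_j|^v$ and $|Y_j^*|^v$ are at most $(1-S_j)^{-1}$, which is the sum of
all words in $x_0,\dots,x_{j-1}$. The equation
$c_j=\Pi R_j-\Pi(Y_jc_jY_j^*-c_j)$ then gives $|c_j|^v\le b_j/2$, and
$|G_j|^v\le(1+\mathcal L_j)b_j/2=b_j-y_j$. This yields the third bound. The
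fourth holds because $\delta\ge\eta_{j+1}$ on the modes of $Q_j$. Finally, each
word of $R_{j+1}$ has a letter bounded by $a_j=\eta_{j+1}^vx_j$, and all its
letters are bounded by $x_j$.

Two further properties follow from the recursion. First, $b_j$ is constant on
cells of level $j$. Second, row $n$ of $b_j^{(N)}$ depends on $J$ and on $\tE$
only through the sites of $J\cap[n-N,n+N]$.

{\it Convergence.} Put $B_0=3\lambda$, $B_j=\lambda_{j-1}^{1/3}\lambda\eta_j^u$
and $j_*=\lceil\ln^3(1/k)\rceil$. Let $\hat b_j=(2+|r|)\delta^{-u}b_j$ on
nonsecular modes, and $\hat b_j=0$ on secular ones. We exclude two families of
events.

(A) For $j\le j_*$, $n\in J$ and $N\ge1$, the event that both
\[
[b_j]^{n,N}_{\sigma_j}\le B_j\qquad\mbox{and}\qquad
[\hat b_j]^{n,N}_{\sigma_{j+1}}>\lambda^{-1/20}B_j\eta_j^{-u}e^{-\gamma_jN/2}.
\]

(B) For $n,n'\in J$, the event that
$\delta<\eta_je^{-\gamma_j(|r|+|n-n'|)/2}$ for some $j>j_*$ and some nonsecular
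mode $(n,n',r)$.

Suppose that none of them occurs. We claim that $[b_j]_{\sigma_j}\le B_j$ for
all $j$. This is true for $j=0$. Assume it up to $j$. For each $i\le j$, either
(A) or (B) gives
\[
[\hat b_i]_{\sigma_{i+1}}\le C\lambda^{-1/20}\gamma_i^{-1}B_i\eta_i^{-u}.
\]
The $\chi_i$ are nested, so $a_j=b_j+\chi_j\sum_{i<j}b_i$. By (\ref{chi}) and
the bound $\sum_i\gamma_i^{-1}B_i\eta_i^{-u}\le C\lambda$, we get
\[
[a_j]_{\sigma_j}\le C\lambda^{19/20}\eta_j^u,\qquad
[x_j]_{\sigma_j}\le C\lambda^{-1/20}\lambda_j^{9/10}\le\lambda_j^{4/5}.
\]
The same holds at all earlier steps, so
$[S_{j+1}]_{\sigma_{j+1}}\le C\lambda^{4/5}$. Therefore
\[
[b_{j+1}]_{\sigma_{j+1}}\le3[y_{j+1}]_{\sigma_{j+1}}
\le C\eta_{j+1}^v\lambda_j^{8/5}\le\eta_{j+1}^v\lambda_j^{3/2}\le B_{j+1},
\]
which proves the claim. By (\ref{maj}), all the formal series converge
absolutely, $P_j\to0$, and $Y_j\to Y$ with $\|Y-1\|_*\le C\lambda^{4/5}$. This
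gives (\ref{nf}) with $E=\Phi(\tE)=\tE+\sum_jc_j$.

{\it Probability.} The mean of $\delta^{-u}$ over a cell of level $j$ is at most
$C\beta^{-1}\eta_j^{-u}$. To see this, integrate over $\tE_n$ if $n\ne n'$, and
otherwise over some $\omega_l$ with $r_l\ne0$. Since $b_j$ is constant on the
cell, Markov's inequality bounds the probability of an event (A) by
\[
C\lambda^{1/20}(\beta\gamma_j)^{-1}e^{-\gamma_jN/2}.
\]
For given $j$ and $N$, as $J$ and $n$ vary, there are at most $(N+1)^2$ different
such events up to translation. Let $f(\omega)$ be the sum of
$(2N+1)e^{p(2N+1)}\Prob(\mbox{event}\,|\,\omega)$ over these types, over $N$, and
over $j\le j_*$. Since $p\ll\gamma_{j_*}$, we have $\E f\le p^3\ln^C(1/k)$.
Hence $f\le p/4$ outside a set of probability $p/2$.

For fixed $n$, the probabilities of the events (B) sum to at most
$\sum_{j>j_*}\eta_j(C/\gamma_j)^{m+1}$. This is at most $k$, because for $j>j_*$
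\[
\ln(1/\eta_j)\ge e^{\sigma j^{2/3}/20}-1,\qquad m\le e^{3j^{1/3}} .
\]
For $n'\ne n$ this estimate holds for each fixed $\omega$. For $n'=n$ the event
concerns $\omega$ alone. Let $\Omega$ be the set where the latter event does not
occur and $f\le p/4$. It does not depend on $J$.

Fix $\omega\in\Omega$. For each remaining event $\mathcal B$ put
$x(\mathcal B)=\Prob(\mathcal B)e^{p\,n(\mathcal B)}$, where $n(\mathcal B)$ is
the number of variables $\tE_n$ it involves. The weights of the events involving
any one variable sum to at most $p/2$. We use the Lov\'asz local lemma \cite{AS}:
if $\Prob(\mathcal B)\le x(\mathcal B)\prod(1-x(\mathcal B'))$ for all
$\mathcal B$, the product being over the other events that share a variable with
$\mathcal B$, then no event occurs with probability at least
$\prod_{\mathcal B}(1-x(\mathcal B))$. The hypothesis follows from
$1-x\ge e^{-2x}$. The set $\mathcal G$ on which no event occurs thus has measure
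at least $e^{-p|J|}$.

{\it The map $\Phi$.} Take $\tE,\tE'\in\mathcal G$, with images $E,E'$. Put
$z=Y^*|n\rangle$ and $z'=Y'^*|n\rangle$. By (\ref{nf}),
\[
\int\langle z',e^{-iW_J}e^{i(E'-E)}e^{iW_J}z\rangle\,d\varphi
=e^{i(\tE'_n-\tE_n)}\int\langle z',z\rangle\,d\varphi .
\]
The last integral has modulus at least $1-3\lambda^{1/2}$. Hence
\[
(1-3\lambda^{1/2})\max_n|e^{i\tE'_n}-e^{i\tE_n}|\le\max_n|e^{iE'_n}-e^{iE_n}| .
\]
So $\Phi$ is injective, with a Lipschitz inverse in this metric. Lebesgue measure
is a multiple of the $|J|$-dimensional Hausdorff measure of the metric, and (ii)
follows. $\Box$

\medskip
We now turn to the diffusive side. Put $T=\lfloor\tau/D\rfloor$, which grows as a
power of $1/k$. For a real function $g(\varphi)$ write $g_t=g(\varphi_t)$. We need
two properties of such a sequence. For every $q$ and every interval
$I\subset[0,T)$,
\begin{equation}
\sum_{t_1,\dots,t_q\in I}|\E\,g_{t_1}\cdots g_{t_q}|\le C_q|I|^{q/2}.
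\label{M1}
\end{equation}
For every $q$, with $\bar g_t$ independent standard Gaussians,
\begin{equation}
\sum_{0\le t_1,\dots,t_q<T}
|\E\,g_{t_1}\cdots g_{t_q}-\E\,\bar g_{t_1}\cdots\bar g_{t_q}|=o(T^{q/2}).
\label{M2}
\end{equation}

\stat{Lemma 1} {\it In both cases of Theorem 1, the function $W$ of (\ref{map})
is a sum $W^{lo}+W^{hi}+W^{err}$ with the following properties. The part $W^{lo}$
satisfies the hypothesis of the Proposition with $\sigma=1/2$ and some fixed
$\zeta$. With probability tending to one, $\|W^{err}(\varphi_t)\|\le T^{-2}$ for
all $t<T$. Finally,
\[
W^{hi}=\mu_0\,g^0(\varphi)\,2\cos\theta
+\sum_{\iota\ge1}\mu_\iota\,g^\iota(\varphi)(2\cos\theta)^{N_\iota},
\]
where the number of terms and the $N_\iota$ are bounded. Every $g^\iota$ obeys
(\ref{M1}), $g^0$ obeys (\ref{M2}), $2\mu_0^2/D\to1$, and
$|\mu_\iota|\le k^c\mu_0$ for $\iota\ge1$.}

\pf{Proof in case (a)} Since $\alpha>1/2$, Hoeffding's inequality gives
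$\max_{t<T}|\xi(\varphi_t)|\le k^c$ with probability tending to one. We may
therefore replace $\tan^{-1}$ by a Taylor polynomial of large fixed degree, and
call the difference $W^{err}$. The polynomial part is a sum of terms
$k^Nc_N(r)e^{ir\cdot\varphi}(2\cos\theta)^N$ with $N\ge1$ and $N+|r|$ odd.

The coefficient of $e^{ir\cdot\varphi}$ in $\xi^j$ is $k^j$ times the number of
lattice walks of $j$ steps from $0$ to $r$. This number is at most
$Cd^{(j-|r|)/2}$. As $k^2d\to0$, we get $|c_N(r)|\le Ck^{|r|}$. Group the terms
into classes according to $N$, $|r|$ and the number $\ell$ of nonzero components
of $r$. Each class contains at most $Cd^\ell$ vectors.

Let $W^{lo}$ consist of the classes with $\ell<\rho$. Since $k^v=e^{2\sigma}k$,
such a class contributes at most $Ck^{N+|r|}d^\ell$ to $[\,|W^{lo}|^v]_\sigma$.
For $\ell\le\rho-2$ this is at most $Ck(kd)^{\rho-2}$. For $\ell=\rho-1$, parity
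forces $N+|r|\ge\rho+1$, and the same bound holds. It is a positive power of $k$,
because $\alpha>(\rho-2)/(\rho-1)$.

The other classes form $W^{hi}$. The leading one has $N=1$ and $|r|=\ell=\rho$.
It contains $2^\rho\binom m\rho$ vectors, all with the same coefficient
$c_1(r)=(1+o(1))\,2(-1)^{\rho/2}\rho!\,k^\rho$. Normalizing $\E(g^0)^2=1$, we find
\[
\mu_0^2=(1+o(1))\,4\,\rho!\,k^2(2k^2d)^\rho .
\]
For any other class put $\mu_\iota=k^{N+|r|}d^{\ell/2}$. There
$N+|r|\ge\rho+3$ and $\ell\le N+|r|-1$, so $\mu_\iota\le Ck^2d\,\mu_0$. In every
class the Fourier coefficients of $g^\iota$ are at most $Cd^{-\ell/2}$. Also
$T/d^\rho\to0$, because $\alpha<\rho/(\rho+1)$.

Expand $g_{t_1}\cdots g_{t_q}$ in vectors $r_1,\dots,r_q$. Averaging over $\varphi$
and $\omega$ imposes $\sum r_i=0$ and $\sum t_ir_i=0$. Let $R$ be the rank of
these vectors, and let $U$ be the size of the union of their supports. Each
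coordinate in the union is used at least twice, so $U\le q\ell/2$. The union is
covered by $R$ independent vectors, so $U\le R\ell$. There are at most $Cd^U$
such tuples of vectors, and each admits at most $|I|^{q-R}$ tuples of times.
Their contribution to (\ref{M1}), divided by $|I|^{q/2}$, is at most
\[
C\,d^{\,U-q\ell/2}\,|I|^{\,q/2-R}.
\]
This is bounded if $R\ge q/2$. If $R<q/2$, it is at most
$C(|I|/d^\ell)^{q/2-R}$. This proves (\ref{M1}).

For $g^0$ and $|I|=T$, the same expression tends to zero unless $R=q/2$ and
$U=q\rho/2$. In that case the independent vectors have disjoint supports, and
each coordinate is used exactly twice. So the $r_i$ form opposite pairs, and
paired times are equal. Each pairing has total weight $1+o(1)$. This is Wick's
rule, and (\ref{M2}) follows.

\pf{Proof in case (b)} Now $T\le Cd$. Uniformly in $\xi$ we have
$W=\sum_{N=1}^4w^Nf_N(\xi)+O(k^5)$, where $f_1=2/(1+\xi^2)$ and $f_N$ is a
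multiple of the $(N-1)$th derivative of $f_1$. Take $W^{lo}=\sum w^N\E f_N$ and
$W^{hi}=\sum w^N(f_N-\E f_N)$. Normalize $\E(g^0)^2=1$, and take $\mu_\iota=k^N$
for $N\ge2$. Then $\mu_0^2=k^2\,{\rm Var}f_1(\xi)$, and $2\mu_0^2/D\to1$ by the
central limit theorem. It remains to prove (\ref{M1}) and (\ref{M2}).

In a product of $q$ factors, collect those with equal times. We obtain
$\prod_{i\le q'}F_i(\xi(\varphi_{t_i}))$ with distinct $t_i$. If $q_1$ of the times
occurred only once, then $q'\le(q+q_1)/2$. Each $F_i$ is the Fourier transform of
a measure $\nu_i$ whose absolute moments are all bounded. The average of the
product is $\int\Psi(y)^m\prod d\nu_i(y_i)$, where
\[
\Psi(y)=\E\exp\Big(2ik\sum_jy_j\cos(\varphi_1+t_j\omega_1)\Big)
=\sum_z\prod_j i^{|z_j|}J_{|z_j|}(2ky_j).
\]
Here $J_n$ is the Bessel function, and $z$ runs over the integer relations
$\sum z_j=\sum z_jt_j=0$. Since the times are distinct, a nonzero relation has
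$|z|\ge4$. The part of the series with $|z|>h$ vanishes to order $h+1$ in $ky$
and has bounded derivatives in $ky$. It is therefore $O((k|y|)^{h+1})$.

Write $\Psi=\Psi_0+\Psi_1$, with $\Psi_0$ the term $z=0$. Both $\Psi$ and $\Psi_0$
lie in the unit disc. So the binomial expansion of $\Psi^m$, stopped at
$\Psi_1^q$, has error at most $(m|\Psi_1|)^{q+1}\le C(|y|^4/d)^{q+1}$. In each
factor $\Psi_1$ keep only $|z|\le4q+2$. The total error in the average is
$O(d^{-q-1})$, which is negligible after summation over times.

A remaining term is specified by $h\le q$ nonzero relations $z^1,\dots,z^h$. It
equals $\binom mh\prod_i\hat F_i(r_i)$, where $r_i=(z_i^1,\dots,z_i^h,0,\dots,0)$
and $\hat F_i$ denotes the Fourier coefficient of $F_i(\xi(\varphi))$. The bound
$|J_n(2ky)|\le|ky|^n$ gives $|\hat F_i(r)|\le Ck^{|r|}$. If the relations have
rank $R$, the sum of the term over times in $I$ is thus at most $C|I|^{q'-e}$,
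where
\[
e=R+\sum_{l\le h}\big(|z^l|/2-1\big).
\]
For a time occurring once, $F_i$ is centred, so $r_i\ne0$. Any $R$ independent
relations then cover all these $q_1$ indices. Hence $e\ge q_1/2$, which proves
(\ref{M1}).

The function $f_1$ is even, so for $g^0$ these indices have $|r_i|\ge2$. It
follows that $e>q_1/2$ whenever $h\ge1$. Indeed, a dependent relation adds at
least $1$ to $e$, and if there is none then $e\ge\max(q_1,2)$. Only the terms with
$h=0$, $q_1=0$ and $q'=q/2$ survive. They are the pairings, each with value $1$,
and (\ref{M2}) follows. $\Box$

\medskip
The normal form changes the basis by an amount that depends on the drive itself.
The next lemma shows that this does not matter. Its proof, like the last step of
the proof of Theorem 1, uses the dyadic argument of Young and Lyons \cite{YL}.

\stat{Lemma 2} {\it Let $H_t,H'_t$, $0\le t<T$, be Hermitian matrices. Let
$b=2+\log_2T$ and $1\le A\le\sqrt T/(2b)$, and put $y_I=A(|I|/T)^{1/2}$. Suppose
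that for all intervals $I$
\[
\Big\|\sum_IH_t\Big\|_*\le y_I,\qquad\Big\|\sum_IH'_t\Big\|_*\le y_I,\qquad
\Big\|\sum_I(H'_t-H_t)\Big\|\le\varepsilon y_I .
\]
Then $\cU_t=e^{iH_{t-1}}\cdots e^{iH_0}$ and the analogous product $\cU'_t$ satisfy
\[
\|\cU_t\|_*,\ \|\cU'_t\|_*\le e^{CA^2b^2}\quad(t\le T),\qquad
\|\cU_T-\cU'_T\|\le C\varepsilon A^2b^2 .
\]}

\noindent{\it Proof.} Let $\cU_I$ be the ordered product over $I$, and
$e_I=\|\cU_I-1-i\sum_IH_t\|_*$. For a single time, $e_I\le y_I^2$. If $I$ is cut
into halves $I',I''$, then
\[
e_I\le e_{I'}+e_{I''}+\|\cU_{I'}-1\|_*\|\cU_{I''}-1\|_*,\qquad
y_I^2=y_{I'}^2+y_{I''}^2 .
\]
Repeated halving produces at most $b$ generations. By induction each generation
contributes at most $2y_I^2$, so $e_I\le2by_I^2\le y_I$ whenever $y_I\le1/(2b)$.
For such intervals $\|\cU_I-1\|_*\le2y_I\le1$. Covering $[0,t)$ by $CA^2b^2$ of
them gives the first assertion. By unitarity we also have
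$\|\cU_I-1\|\le4by_I$ for every $I$. The same bounds hold for $\cU'$.

Telescoping gives
\[
\cU_T^*\cU'_T-1=i\sum_t\cU_t^*(H'_t-H_t)\,\cU'_t+O(\varepsilon A^2).
\]
Put $\Sigma_I=\cU_t^*\big(\sum_I(H'-H)\big)\cU'_t$, where $t$ is the first point of
$I$. Then $\|\Sigma_I-\Sigma_{I'}-\Sigma_{I''}\|\le4b\varepsilon y_I^2$ and
$\|\Sigma_{[0,T)}\|\le\varepsilon A$. Summation over the generations completes the
proof. $\Box$

\pf{Proof of Theorem 1} {\it Removal of the nonresonant part.} Apply the
Proposition to $W^{lo}$ on $J=[-L,L]$, with $L=\lfloor p^{-1/2}\rfloor$. For
$\omega\in\Omega$, the image under $\Phi$ of Lebesgue measure on $\mathcal G$ has
mass $1-o(1)$ and density at most $1+o(1)$. So, with an error $o(1)$, we may take
$E_J=\Phi(\tE)$ with $\tE$ uniform and independent of $(\omega,\varphi)$.

Fix a small $c'>0$. With probability tending to one,
\begin{equation}
\sup_{\Delta}\Big|\sum_{t\in I}e^{i\Delta t}g^\iota_t\Big|\le k^{-c'}|I|^{1/2}
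\qquad\mbox{for all $I\subset[0,T)$ and all $\iota$}.
\label{unif}
\end{equation}
Indeed, by Bernstein's inequality the supremum is at most twice the maximum over
$CT$ equidistant values of $\Delta$. There are thus $CT^3$ sums to control, and
Markov's inequality applies, using (\ref{M1}) with $q$ large and even.

Let $\mathcal W_t$ be the product of the first $t$ restricted steps
$e^{-iE}e^{iW^{lo}_J}e^{iW^{hi}_J}$. By (\ref{nf}),
\[
\mathcal W_t=Y(\varphi_t)^*e^{-i\tE t}\,\cU'_t\,Y(\varphi),\qquad
H'_t=e^{i\tE t}\,(YW_J^{hi}Y^*)(\varphi_t)\,e^{-i\tE t}.
\]
We compare $H'_t$ with
\[
H_t=\mu_0\,g^0_t\,h_t,\qquad h_t=e^{i\tE t}(2\cos\theta)_J\,e^{-i\tE t}.
\]
Expand $Y$ and $Y^*$ in modes. Every sum over time then has the form
(\ref{unif}). Hence Lemma 2 applies with $A=Ck^{-c'}$ and
$\varepsilon=k^c+\lambda^{1/2}$. We choose $c'$ so small that
$\varepsilon A^2b^2\to0$ and $A^2b^2=o(\sqrt L)$. Then
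$\|\mathcal W_T-e^{-i\tE T}\cU_T\|\to0$.

The restriction to $J$ is harmless. Start from a level $n_0$ at distance at least
$\sqrt L$ from the ends of $J$. By Lemma 2, for all $t\le T$, the part of
$\mathcal W_t|n_0\rangle$ farther than $\sqrt L/2$ from $n_0$ has norm at most
$e^{-c\sqrt L}$. On the line, $W^{lo}$, $W^{hi}$ and $W^{err}$ commute, being
functions of $\theta$. The first two have bounded $\|\cdot\|_*$ norm at each
$\varphi_t$, by (\ref{unif}) for $W^{hi}$. So on the remaining part of the state, a
true step and a restricted step differ by at most $e^{-c\sqrt L}+T^{-2}$. The
total error over $T$ steps is $o(1)$. By translation invariance we may average
over $n_0$, and we obtain
\begin{equation}
\E|\psi_n(T)|^2=\mathcal P_n(\cU_T)+o(1),\qquad
\mathcal P_n(X)=\frac1{|J|}\sum_{n_0}\E\,|X_{n_0+n,n_0}|^2 .
\label{red}
\end{equation}

{\it Reduction to polynomials.} Put $\|X\|_q=(\E\,{\rm tr}|X|^q/|J|)^{1/q}$. These
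norms obey H\"older's inequality, and $\mathcal P_n^{1/2}$ is a seminorm bounded
by $\|\cdot\|_2$. For an interval $I$ define
\[
S_I=\sum_IH_t,\qquad B_I=-\frac12\sum_{t>t'\ {\rm in}\ I}[H_t,H_{t'}],\qquad
M_I=1+iS_I-\frac12S_I^2+B_I .
\]
Since $\|h_t\|\le2$ and $\mu_0^2T\to\tau/2$, the bound (\ref{M1}) gives
$\|S_I\|_q\le C_q(|I|/T)^{1/2}$ and $\|B_I\|_q\le C_q|I|/T$.

The matrix $\tilde M_I=e^{iS_I+B_I}$ is unitary. By Taylor's formula it differs
from $M_I$ by $O((|I|/T)^{3/2})$ in each of these norms. If $I'$ and $I''$ are the
earlier and later halves of $I$, then $M_{I''}M_{I'}-M_I$ contains only terms of
degree three and four in $H$. Hence
$\|\tilde M_{I''}\tilde M_{I'}-\tilde M_I\|_4\le C(|I|/T)^{3/2}$. For a single
time $\tilde M_I=\cU_I$. By unitarity the errors add under repeated halving, and
their sum over generations is geometric. Thus
$\|\cU_I-M_I\|_4\le C(|I|/T)^{3/2}$.

Cut $[0,T)$ into $K$ nearly equal intervals, with corresponding matrices
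$M_1,\dots,M_K$. Telescoping gives
\begin{equation}
\|\cU_T-M_K\cdots M_1\|_2\le CK^{-3/2}\sum_{i\le K}\|M_{i-1}\cdots M_1\|_4 .
\label{tel}
\end{equation}
For fixed $K$, the quantities $\|M_i\cdots M_1\|_4^4$ and
$\mathcal P_n(M_K\cdots M_1)$ are averages of polynomials in the $\mu_0g^0_t$. These
have bounded degree and bounded coefficients. By (\ref{M2}) we may replace
$g^0_t$ by $\bar g_t$ in them, with an error $o(1)$.

{\it Gaussian computation.} The $M_i$ are now independent for given $\tE$. Let
$X=M_{i-1}\cdots M_1$ and $\Xi=XX^*$. Expand
${\rm tr}(\Xi M_i^*M_i\,\Xi M_i^*M_i)$ and average over the $i$th interval. Terms
of odd degree vanish. For the others use
$|{\rm tr}(\Xi Q\,\Xi Q')|\le\|Q\|\|Q'\|\,{\rm tr}\,\Xi^2$. This gives
$\|M_iX\|_4^4\le(1+C/K)\|X\|_4^4$. So the right side of (\ref{tel}) is at most
$CK^{-1/2}+o(1)$.

For a matrix $\varrho$ of trace norm one, averaging over $\bar g$ gives, in trace
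norm,
\[
\E\,M_I\varrho M_I^*=\varrho-\frac{\mu_0^2}2\sum_{t\in I}[h_t,[h_t,\varrho]]
+O(K^{-2}).
\]
Let $\varrho$ be diagonal, with bounded support away from the ends of $J$. The
off-diagonal entries of the double commutator carry the phases
$e^{it(\tE_n-\tE_{n\pm2})}$. Their averages over $I$ tend to zero in probability.
The diagonal entries give, in the limit,
\[
\varrho_n\mapsto\varrho_n+\frac{\tau}{2K}(\varrho_{n+1}+\varrho_{n-1}-2\varrho_n).
\]
Each averaged step has norm at most $1+C/K$, so the errors $O(K^{-2})$ add up to
$O(1/K)$. Now let $d\to\infty$ and then $K\to\infty$. The $K$th iterate of the last
map, applied to $\delta_{n0}$, tends to $e^{-\tau}I_n(\tau)$. Together with
(\ref{red}) and (\ref{tel}), this proves the theorem. $\Box$

\pf{Proof of Theorem 2} We apply the Proposition to the whole of $W$, with
$\zeta=1/2$ and $\sigma=\epsilon/6$. Expand $\tan^{-1}$ in its power series, and
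write $\xi$ and $w$ as sums of $2m$ and $2$ exponentials. Then
\[
[\,|W|^v]_\sigma\le2\sum_{q\ge1}\big((x+x')^q-x^q\big),\qquad
x=2mk^ve^\sigma,\quad x'=2k^ve^\sigma .
\]
Since $k^v=e^{2\sigma}k$, we have $x\le(1-\epsilon)e^{\epsilon/2}\le e^{-\epsilon/2}$.
The sum is therefore at most $Ck\le k^{1/2}$, as required.

Fix $\omega\in\Omega$. Call an interval $J$ of length $L$ a barrier if
$E_J\in\Phi(\mathcal G)$. This has probability at least $e^{-2pL}$. Consider
$\lceil e^{3pL}\rceil$ consecutive disjoint intervals of length $L$ on either side
of the origin. The probability that one side has no barrier is at most
$2\exp(-e^{pL})$. By the Borel--Cantelli lemma, almost surely for all large $L$,
there is a barrier on each side within the distance $R_L=L\lceil e^{3pL}\rceil$.

Take the barrier on the right, and extend $Y$ by the identity outside $J$. Let
$\Theta$ project on the levels to the right of the midpoint of $J$, and put
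$Q=Y^*\Theta Y$. By (\ref{nf}), the step $e^{-iE}e^{iW_J}$ conserves
$\langle\psi,Q(\varphi_t)\psi\rangle$ exactly. The true step contains the extra
factor $V=e^{-iW_J}e^{iW}$. So one kick changes this quantity by at most
$\|[\Theta,YVY^*]\|$. Now
\[
YVY^*-1=i\int_0^1Ye^{i(y-1)W_J}\,(W-W_J)\,e^{i(1-y)W}Y^*\,dy ,
\]
and all factors have bounded $\|\cdot\|_*$ norm. In the matrix product, a path
contributing to the commutator crosses the midpoint of $J$ and also visits a site
outside $J$. Its length is at least $\lfloor L/2\rfloor$. The change per kick is
thus at most $Ce^{-\sigma L/4}$.

Initially $\langle Q\rangle=0$, and $Q$ dominates the projection on the levels
beyond $J$. The same argument applies on the left. With
$L=\lceil20\sigma^{-1}\ln t\rceil$, the probability of $|n|>R_L$ at time $t$ is
therefore at most $Ct^{-4}$. Since $W$ has bounded derivatives in $\theta$, we
also have $\sum n^4|\psi_n(t)|^2\le Ct^4$. The Cauchy--Schwarz inequality gives
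\[
\sum_nn^2|\psi_n(t)|^2\le R_L^2+C\le Ct^{120p/\sigma}\ln^2t
\]
for large $t$. As $p=k^{1/120}$, the theorem follows. $\Box$

\medskip
It is instructive to compare (\ref{Db}) with the data of \cite{BS}. The variance
there equals
\[
\frac F2+\frac{1-F}{4\kappa^2}-F^2,\qquad
F=\sqrt\pi\,x\,e^{x^2}{\rm erfc}\,x,\quad x=\frac1{2\kappa}.
\]
The formula passes from $D=64k^6d^2$ at small $\kappa$ to $D=2\sqrt\pi\,k/\sqrt d$
at large $\kappa$. For $d=11$ and $\kappa^2=k^2(d-1)$, it gives
$D\approx0.008$, $0.020$, $0.062$ at $k=0.15$, $0.2$, $0.3$. The published fit
$D=1.35\,(k-0.0924)^{1.87}$ gives $0.0065$, $0.021$, $0.071$. No parameter is
adjusted here. Theorem 1 makes no claim at $d=11$, but the agreement suggests that
the measured $s\approx2$ describes the crossover between the powers $k^6$ and $k$.

In conclusion, we have found the diffusion rate of the random\&quasiperiodic
model in the limit of high dimension. The law $D\sim k^2$, on which the prediction
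$s=2$ was based, does not hold. The exponent $\partial\ln D/\partial\ln k$ takes
the values $2\rho+2$ and grows without bound as $\alpha\to1$. This resembles the
behaviour on trees \cite{tree} more than any fixed power. The estimate
$k_{cr}\approx1/d$ is confirmed as a lower bound, with the explicit constant
$1/2$. For independent disorder one expects the smaller threshold $1/(d\ln d)$,
which is proved on trees \cite{Bapst}.

Some questions remain open. In Theorem 1, time and dimension tend to infinity
together. We have not proved that $D>0$ as $t\to\infty$ at fixed $d$, nor
determined the exponent in the immediate vicinity of $k_{cr}$ at fixed $d$.
Theorem 2 excludes diffusion but does not prove localization. Finally, the
resonance count $k(2kd)^\rho$ grows with $\rho$ as soon as $2kd>1$. We therefore
conjecture that $2k_{cr}d\to1$.

\begin{table}[h]
\caption{Diffusion rate at large $d$. The first five rows follow from Theorem 1
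and the last from Theorem 2.}
\medskip
\begin{tabular}{lll}
range of $k$ & $D$ & $\partial\ln D/\partial\ln k$\\ \hline
$k\sqrt d=\kappa$ & Eq. (\ref{Db}) & $1$ $(\kappa\to\infty)$, $6$ $(\kappa\to0)$\\
$k=d^{-\alpha}$, $1/2<\alpha<2/3$ & $64\,k^6d^2$ & $6$\\
$k=d^{-\alpha}$, $2/3<\alpha<4/5$ & $3072\,k^{10}d^4$ & $10$\\
$k=d^{-\alpha}$, $4/5<\alpha<6/7$ & $368640\,k^{14}d^6$ & $14$\\
$k=d^{-\alpha}$, $\frac{\rho-2}{\rho-1}<\alpha<\frac\rho{\rho+1}$, $\rho\ge4$ even
 & $2^{\rho+3}\rho!\,k^{2\rho+2}d^\rho$ & $2\rho+2$\\
$2k(d-1)\le1-\epsilon$ & $0$ & --\\
\end{tabular}
\end{table}

\end{document}
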